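\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent\textit{Proof}: }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Smearing of the Phase Transition\\[1mm] in the Diluted Ohmic Ising Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider a randomly diluted quantum Ising magnet with \textit{Ohmic dissipation}, described by a lattice action on $\Z^d\times\Z$ with inverse-square interaction in imaginary time. We prove that its phase transition is \textit{smeared}, as predicted by Vojta. In every dimension, the magnetization appears exactly at the critical coupling $\beta_c$ of the clean system. For $d\ge3$ we show that at coupling $\beta_c+\varepsilon$ it lies between $\exp(-C\varepsilon^{-d/2})$ and $\exp(-c\,\varepsilon^{-d/2})$, which is the conjectured \textit{Lifshitz tail}, and that the averaged susceptibility is finite at $\beta_c$. Neither the dissipation nor the disorder is assumed to be weak or strong.
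\end{abstract}

\section{Introduction}

\textbf{1.1} A diluted magnet contains arbitrarily large regions without impurities. At zero temperature such a region is finite in space but infinite in imaginary time. If the dynamics is undamped it cannot order on its own, and a disordered phase can survive in its presence \cite{CKP}. In a metal, however, the order parameter is \textit{overdamped}, which produces an interaction $\alpha/t^2$ in imaginary time. Castro Neto and Jones \cite{CNJ} proposed that large regions still tunnel. Millis, Morr and Schmalian \cite{MMS} argued that for Ising symmetry they \textit{freeze}.

Vojta \cite{V03} predicted that this freezing destroys the sharp transition. For dilution, order should appear at the critical point of the \textit{clean} system, and at distance $\varepsilon$ from it the order parameter should obey
\begin{equation}\label{conj}
\ln m\sim-\varepsilon^{-d/\phi},
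\end{equation}
where $\phi$ is the finite-size shift exponent, with mean-field value $\phi=2$. The prediction rests on an optimal fluctuation argument and on simulations of a model with infinite-range interaction in time. Smearing was later supported by strong-disorder renormalization \cite{SR,HV}, and it forms one of the three classes in the classification of rare region effects \cite{V06}. To our knowledge it has not been proved.

The closest rigorous results concern clean systems. A \textit{single} spin freezes when the dissipation is strong enough \cite{FS,NS,ACCN,Sp}. For finite-range interactions, slab thresholds converge to the bulk critical point \cite{Bo}, with no rate given. For the nearest-neighbour model in high dimensions, the critical susceptibility of a free box of side $L$ is of order $L^2$ \cite{CJN}.

\smallskip
\noindent\textbf{1.2} Our purpose is to prove Vojta's prediction for the Ising lattice action, with any dissipation strength $\alpha>0$. We show that order starts at the clean critical point for all $d\ge1$ (Theorem \ref{T1}). For $d\ge3$ we prove (\ref{conj}) with $\phi=2$, up to constant factors in $\ln m$ (Theorem \ref{T2}). We also obtain the predicted logarithmic finite-size effect (Corollary \ref{C1}).

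Two things have to be shown. A clean region of side $C\varepsilon^{-1/2}$ must freeze, although it is cut off from its surroundings and $\alpha$ may be small. Conversely, no more probable arrangement of impurities may produce order. In both directions we use the folded currents of \cite{ADTW}, in the manner of Duminil-Copin and Panis \cite{DP}, and the Aizenman--Graham inequality \cite{AG}.

\smallskip
\noindent\textbf{1.3} Section 2 defines the model and collects the correlation inequalities. Section 3 gives a criterion for freezing and locates the transition. In Section 4 we prove that a clean region of side $L$ freezes at distance $O(L^{-2})$ from $\beta_c$. The Lifshitz tail is established in Section 5. Section 6 discusses the scope of the results.

\section{The Diluted Ohmic Ising Model}

\textbf{2.1} Spins $\sigma_u=\pm1$ sit at the points $u=(x,t)\in\Z^d\times\Z$. We write $x_u$ for the spatial part of $u$, and put $\Lambda_n=[-n,n]^d\cap\Z^d$ and $\la x\ra=1+|x|$. Fix $\alpha>0$ and $J_0\ge0$. For $u=(x,t)$ and $v=(y,s)$ let
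\[
K_{uv}=\begin{cases}1,& t=s,\ |x-y|=1,\\ W(t-s),& x=y,\ t\ne s,\\ 0,&\text{otherwise},\end{cases}
\qquad W(t)=J_0\,\mathbb{I}_{|t|=1}+\frac{\alpha}{t^2},
\]
and $\bar K=\sum_vK_{uv}$. Let $\lambda_x\in[0,1]$, $x\in\Z^d$, be independent and identically distributed, with
\[
0<p:=\PP(\lambda_0=1)<1 .
\]
The Gibbs weight is $\exp\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v$. The \textit{clean} system has $J=\beta K$, and the \textit{disordered} one has
\begin{equation}
J_{uv}=\beta\,\lambda_{x_u}\lambda_{x_v}K_{uv}.
\end{equation}
Site dilution is the case $\lambda_x\in\{0,1\}$. Here $\beta$ is the coupling that drives the transition; the physical temperature is zero because the time axis is infinite.

The order parameter is $m(\beta)=\E\la\sigma_0\ra^+$, computed in the plus state of the disordered system. Let $\beta_c\in(0,\infty)$ be the threshold for spontaneous magnetization of the clean system. For finite $\Lambda\subset\Z^d$, the \textit{cylinder} $\Lambda\times\Z$ always has free spatial boundary conditions. We call it \textit{frozen} if its plus state, defined by boundary conditions in time, has a nonzero magnetization.

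We denote by $G_{J,D}(u,v)=\la\sigma_u\sigma_v\ra$ the two-point function on $D$ with free boundary conditions, and regard it as a matrix. In the clean case we write $G_{\beta,D}$, or $G_\beta(v-u)$ on the whole lattice. The susceptibility $\chi(\beta)=\sum_vG_\beta(v)$ is finite and continuous for $\beta<\beta_c$ and diverges as $\beta\uparrow\beta_c$ \cite{ABF}. Constants $c,C>0$ may depend on $d,\alpha,J_0$ and the law of $\lambda_0$.

\smallskip
\noindent\textbf{2.2} We use Griffiths' inequalities without comment. In any finite ferromagnet without field one has
\begin{gather}
\la\sigma_a\sigma_b;\sigma_u\sigma_v\ra\le G(a,u)G(b,v)+G(a,v)G(b,u),\label{Leb}\\
G(a,o)G(b,o)\le\sum_{u,v}J_{uv}\la\sigma_a\sigma_b;\sigma_u\sigma_v\ra G(v,o)^2+G(a,b)\{G(a,o)^2+G(b,o)^2\}.\label{AG}
\end{gather}
The first is Lebowitz' inequality \cite{L74}. The second follows from the Aizenman--Graham bound \cite{AG} on the Ursell function $U_4(a,b,o,o)=-2G(a,o)G(b,o)$.

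We also need the following theorem of Newman and Schulman \cite{NS}.

\smallskip
\noindent(NS) \textit{There is $\delta_0>0$ such that independent site-bond percolation on $\Z$ has an infinite cluster if sites and nearest-neighbour bonds are open with probability $1-\delta_0$, and bonds of length $r\ge2$ with probability $1-e^{-2/r^2}$.}

\smallskip
The next lemma is a version of the Simon--Lieb inequality \cite{Si,Li}, and its proof is the usual one.

\begin{lemma}\label{res}
If $0\le J'\le J$ on a finite set, then entrywise
\begin{equation}\label{SL}
G_J\le G_{J'}+G_{J'}(J-J')G_J .
\end{equation}
The transposed inequality also holds.
\end{lemma}
\pf Split each bond into two parallel bonds with couplings $J'$ and $\Delta=J-J'$. Let $n_1$ be a current on all bonds and $n_2$ a current on the $J'$-bonds. By the switching lemma \cite{ADS}, $G_J(a,b)-G_{J'}(a,b)$ is the normalized weight of the pairs with $\partial n_1=\{a,b\}$ and $\partial n_2=\emptyset$ in which $a$ is not joined to $b$ through $J'$-bonds.

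By parity, some $\Delta$-bond $uv$ carries current, where $u$ is joined to $a$ through $J'$-bonds. Lower this current by one, which gives a factor at most $\Delta_{uv}$, and switch the sources $\{a,u\}$. The result is at most $\sum_{u,v}G_{J'}(a,u)\Delta_{uv}G_J(v,b)$. \epf

Removing the bonds that leave a set $S\ni a$, and treating the plus boundary as one extra spin, we get in particular
\begin{equation}\label{SLm}
\la\sigma_a\ra^+\le\sum_{u\in S,\,v\notin S}G_{J,S}(a,u)J_{uv}\la\sigma_v\ra^+ .
\end{equation}
This extends to cylinders $S$ with $\sum_uG_{J,S}(a,u)<\infty$, since the terms from the time boundary vanish in the limit by dominated convergence. For the same reason, a cylinder with summable correlations is not frozen.

\section{Freezing of Clean Regions}

\textbf{3.1} In this section $d\ge1$ and $\beta\ge\beta_c$. Fix finite sets $\Lambda'\subset\Lambda\subset\Z^d$. For $x,y\in\Lambda'$ put
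\[
\Gamma_T(x,y)=\frac1{T^2}\sum_{s,t=1}^TG_{\beta,\Lambda\times[1,T]}\big((x,s),(y,t)\big),\qquad Q_T=\frac1{|\Lambda'|}\sum_{x,y\in\Lambda'}\Gamma_T(x,y).
\]
Consider the free Fortuin--Kasteleyn (FK) measure on the \textit{block} $\Lambda\times[1,T]$. To a cluster $\mathcal C$ we attach its \textit{profile} $\rho\in\ell^2(\Lambda')$ and its \textit{weight} $w$:
\[
\rho(x)=T^{-1}\#\{t:(x,t)\in\mathcal C\},\qquad w=\la\rho,\varphi\ra,\qquad\varphi\equiv|\Lambda'|^{-1/2}.
\]
Summing over clusters, $\Gamma_T=\E\sum\rho\otimes\rho$ and $Q_T=\E\sum w^2$. The sum $\sum\pm w$ with independent signs is a positive linear combination of spins. Hence (\ref{Leb}) gives
\begin{equation}\label{four}
\E\Big(\sum w^2\Big)^2\le3Q_T^2 .
\end{equation}

By the FK comparison inequalities \cite{ACCN}, the measure on a union of consecutive blocks dominates the following process. The blocks are independent, and each bond between different blocks is open independently with probability $\tanh\beta K_{uv}$. Note that $1-\tanh y\le e^{-y}$. So in this process two clusters from different blocks, all of whose times differ by at most $\ell T$, are joined with probability at least
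\begin{equation}\label{join}
1-\exp\big(-\beta_c\alpha\la\rho,\rho'\ra/\ell^2\big).
\end{equation}
Taking two independent blocks, we obtain
\begin{equation}\label{double}
Q_{2T}\ge\frac{Q_T}2+\frac12\,\E\sum ww'\big(1-e^{-\beta_c\alpha\la\rho,\rho'\ra/4}\big).
\end{equation}
In particular $TQ_T$ does not decrease when $T$ is doubled.

\begin{lemma}\label{dbl}
Let $A\ge1$, $Q:=Q_T\ge1$ and $\|\Gamma_T\|_{HS}\le AQ$.

\emph{(a)} One has $Q_{2T}\ge(\frac12+c_A)Q$, with $c_A>0$ independent of $\Lambda,\Lambda',T$.

\emph{(b)} Suppose also that $\tr\Gamma_T\le AQ$, that $Q_{2T}\le2Q$, and that $Q$ exceeds a constant depending on $A$. Then, with probability at least $q:=(2000A^5)^{-1}$, the block contains a cluster with $w^2\ge qQ$ and $\|\rho\|^2\le Q/q$.
\end{lemma}
\pf Let $\pi=Q^{-1}\E\sum w^2\delta_\rho$, a probability measure on profiles. Let $\rho,\rho'$ be independent with law $\pi$, and put $Z=\la\rho,\rho'\ra/(ww')$. Then
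\[
\E Z=Q^{-2}\|\Gamma_T\varphi\|^2\ge1,\qquad\E Z^2=Q^{-2}\|\Gamma_T\|_{HS}^2\le A^2 .
\]
By the Paley--Zygmund inequality, $\PP(Z\ge\frac12)\ge1/(4A^2)$. By (\ref{four}), $\E\,ww'\le3Q$. Since $(1-e^{-y})/y$ is decreasing, (\ref{double}) gives for every $z>0$
\begin{equation}\label{star}
Q_{2T}\ge\frac Q2+\frac Q{2z}\big(1-e^{-\beta_c\alpha zQ/8}\big)\,\PP\big(Z\ge\tfrac12,\ ww'\le zQ\big).
\end{equation}
For $z=24A^2$ the last probability is at least $1/(8A^2)$, by Markov's inequality. This proves (a).

For (b) take $z=1/(48A^2)$ and $Q$ so large that the bracket in (\ref{star}) is at least $\frac12$. Then the probability in (\ref{star}) is at most $6z=1/(8A^2)$. Hence $\PP(ww'>zQ)\ge1/(8A^2)$, and so $\pi(w^2>zQ)\ge1/(16A^2)$. By the Cauchy--Schwarz inequality and (\ref{four}), a cluster with $w^2>zQ$ exists with probability at least $1/(768A^4)$. Finally, $\PP(\sum\|\rho\|^2>Q/q)\le qA=1/(2000A^4)$. \epf

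\noindent\textbf{3.2} Large clusters in different blocks need not overlap in space. The proof of the next proposition selects a family of clusters that do.

\begin{proposition}\label{freeze}
For every $A\ge1$ there is $Q_*(A)$, independent of $\Lambda$, $\Lambda'$ and $\beta\ge\beta_c$, with the following property. Suppose that $Q_T\ge Q_*(A)$ and
\[
\tr\Gamma_{2^kT}\le A\max(1,Q_{2^kT})\quad\text{for all }k\ge0 .
\]
Then the clean cylinder $\Lambda\times\Z$ is frozen, and $m(\beta)\ge p^{|\Lambda|}/|\Lambda|$.
\end{proposition}
\pf Since $Q_T\le|\Lambda'|$ for all $T$, there is a first $k$ with $Q_{2^{k+1}T}\le2Q_{2^kT}$. Replace $T$ by $2^kT$. Then $Q=Q_T\ge Q_*$, and Lemma \ref{dbl}(b) applies because $\|\Gamma_T\|_{HS}\le\tr\Gamma_T$. In each block that contains a cluster as in (b), choose one by a fixed rule, and put $\xi=\rho/\sqrt Q$. Thus $\|\xi\|^2\le1/q$ and $\la\xi,\varphi\ra\ge\sqrt q$.

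Let $\eta>0$. We claim that there is a set $E$ of values of $\xi$, of probability at least $c(q,\eta)>0$, such that the covariance operator of $\xi$ given $E$ has norm at most $\eta$. We use an energy increment. Suppose the current conditional law has mean $\mu$, and that $X=\la\xi-\mu,e\ra$ has variance larger than $\eta$ for some unit vector $e$. As $|X|\le2/\sqrt q$, we have $\E X_\pm\ge\eta\sqrt q/4$. So each of the events $X>0$ and $X\le0$ has probability at least $\eta q/8$, and conditioning on either moves the mean by at least $\eta\sqrt q/4$. For one of them $\|\mu\|^2$ increases by at least $\eta^2q/16$. This can happen at most $16/(\eta q)^2$ times, which proves the claim.

From now on $\mu$ is the mean given $E$, so $\|\mu\|^2\ge q$. If $\xi,\xi'$ are independent with this conditional law, then $\la\xi,\xi'\ra$ has mean $\|\mu\|^2$ and variance at most $3\eta/q$.

Group the blocks into consecutive groups of $N$. Call a group \textit{alive} if the following hold.
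\begin{itemize}
\item[(i)] At least $n$ of its blocks have $\xi\in E$. Let $\xi_1,\dots,\xi_n$ be the first $n$.
\item[(ii)] Their average $\bar\xi$ satisfies $\|\bar\xi-\mu\|\le\|\mu\|/4$.
\item[(iii)] $\la\xi_i,\xi_j\ra\ge q/2$ for all $i\ne j$.
\item[(iv)] The $n$ clusters are pairwise joined by open bonds.
\end{itemize}
Given (i), conditions (ii) and (iii) fail with probabilities at most $16/(nq^2)$ and $12n^2\eta/q^3$. Given (i) and (iii), condition (iv) fails with probability at most $n^2\exp(-\beta_c\alpha qQ/(2N^2))$, by (\ref{join}). Choose $n$, $\eta$, $N$ and $Q_*$, in this order, so that each of the four failure probabilities is at most $\delta_0/4$. These choices depend only on $A$.

Groups are alive independently. For two alive groups, (ii) gives $\la\bar\xi,\bar\xi'\ra\ge q/4$. If they are at distance $r$, their selected clusters are therefore joined with probability at least
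\[
1-\exp\big(-\beta_c\alpha qQ/(16N^2r^2)\big),
\]
independently for different pairs. For large $Q_*$ this dominates the model in (NS). So a given group belongs to an infinite cluster with probability at least an absolute constant $\theta_0>0$.

Each selected cluster has at least $T\sqrt{qQ}$ points. Hence, in the plus state of the cylinder,
\[
\sum_{x\in\Lambda'}\la\sigma_{(x,0)}\ra^+\ge\theta_0\sqrt{qQ}/N\ge1 ,
\]
after a last increase of $Q_*$. The event that $\lambda\equiv1$ on $\Lambda$ has probability $p^{|\Lambda|}$, which gives the bound on $m(\beta)$. \epf

\noindent\textbf{3.3} We can now locate the transition.

\begin{theorem}\label{T1}
Let $d\ge1$. Then $m(\beta)=0$ for $\beta<\beta_c$ and $m(\beta)>0$ for $\beta>\beta_c$. More precisely, for every $\beta>\beta_c$ some clean cylinder of finite cross-section is frozen.
\end{theorem}
\pf The first claim follows by comparison with the clean system. Let $\beta>\beta_1>\beta_c$, and let $m_1>0$ be the clean magnetization at $\beta_1$. Take $T$ large, $\Lambda=[1,T]^d\cap\Z^d$ and $D=\Lambda\times[1,T]$. Let $G^+$ and $G$ be the clean two-point functions on $D$ with plus and free boundary conditions, and put $\delta=G^+-G\ge0$. For couplings in $[\beta_1,\beta]$ we have $G^+\ge m_1^2$.

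The logarithm of the ratio of the two partition functions lies in $[0,CT^d\ln T]$. Its derivative in the coupling is at least $\sum_{\{u,v\}\subset D}K_{uv}\delta(u,v)$. So at some $\beta'\in[\beta_1,\beta]$ this sum is at most $CT^d\ln T$, and we work at $\beta'$. (In this proof constants may depend on $\beta_1,\beta$.) Put $n=\lceil\ln^3T\rceil$. Some cube $\Lambda'\subset\Lambda$ with $n^d$ sites satisfies
\begin{equation}\label{defect}
\sum_{u,v\in\Lambda'\times[1,T]}K_{uv}\delta(u,v)\le Cn^d\ln T .
\end{equation}
Keeping only the pairs with $|s-t|\le T'=T/\ln^2T$, we obtain
\begin{equation}\label{trace}
\tr\Gamma_T\ge T^{-2}n^d\big(c\,TT'-CT'^2\ln T\big)\ge c\,n^d/\ln^2T .
\end{equation}

Lebowitz' inequality for two ordered systems \cite{L77} states that
\[
\delta(v,o)\ge G(u,v)G^+(u,o)-G^+(u,v)G(u,o).
\]
It implies $\delta(u,o)\le m_1^{-2}(\delta(u,v)+\delta(v,o))$. By repeatedly halving a path, we see that $\delta$ between any two points of $\Lambda'\times\{t\}$ is at most $n^C$ times its maximum over the bonds of that set. By (\ref{defect}), it follows that $G\ge m_1^2/2$ on $\Lambda'\times\{t\}$ for all but at most $\sqrt T$ times $t$.

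By monotonicity, in a block of length $2^kT$ the same bound holds for all but a fraction $T^{-1/2}$ of the times. Griffiths' inequality $G(u,o)\ge G(u,v)G(v,o)$ then gives $\Gamma_{2^kT}(x,y)\ge\frac12m_1^2(\Gamma_{2^kT}(x,x)-T^{-1/2})$. Hence
\[
Q_{2^kT}\ge\tfrac12m_1^2\big(\tr\Gamma_{2^kT}-n^dT^{-1/2}\big).
\]
This is the trace condition of Proposition \ref{freeze}, with $A=1+2/m_1^2$. Together with (\ref{trace}) it also shows that $Q_T\to\infty$ as $T\to\infty$. \epf

\section{The Clean Model near the Critical Point}

\textbf{4.1} From now on $d\ge3$. For $\beta\in[\beta_c/2,\beta_c]$ put
\[
g(x)=\sum_tG_\beta(x,t),\qquad F_L(x,t)=e^{-|x|^2/L^2}G_\beta(x,t),\qquad\kappa_L=\min(1,\chi(\beta)/L^2).
\]
The estimates below are uniform in $\beta$. They are standard consequences of reflection positivity; compare \cite{ADC}.

\begin{lemma}\label{IR}
For $(k,\omega)\in[-\pi,\pi]^{d+1}$ and $L\ge1$,
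\begin{gather}
0\le\hat F_L(k,\omega)\le C\,(L^{-2}+|k|^2+|\omega|)^{-1},\label{F}\\
g(x)\le C\la x\ra^{2-d},\qquad G_\beta(x,0)\le C\la x\ra^{-5/2},\qquad\sum_vG_\beta(v)^2\le C,\label{pt}\\
|g(x)-g(x+e_1)|\le C\kappa_LL^{1-d}\quad\text{if }x_1\ge L/2\ge2 .\label{grad}
\end{gather}
\end{lemma}
\pf The interaction is reflection positive, because $t^{-2}=\int_0^\infty Ee^{-Et}dE$. For $\beta<\beta_c$ the infrared bound \cite{FILS} gives $0\le\hat G_\beta\le C/(|k|^2+|\omega|)$. The Fourier transform of $e^{-|x|^2/L^2}$ is positive and at most $CL^de^{-cL^2|k|^2}$. Convolving with it gives (\ref{F}), since $d\ge3$. The case $\beta=\beta_c$ follows by monotone convergence.

The Messager--Miracle-Sol\'e inequalities \cite{MM} for spatial reflections give $G_\beta(x,t)\le G_\beta(y,t)$ whenever $|y|_1\le|x|_\infty$. Take $L=\la x\ra$ and average over such $y$. This yields
\[
L^dg(x)\le C\min\big(\hat F_L(0,0),\chi(\beta)\big)\le C\kappa_LL^2,\qquad L^dG_\beta(x,0)\le C\!\int\!\hat F_L(0,\omega)\,d\omega\le C\ln(2L).
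\]
These imply the first two bounds in (\ref{pt}). The third follows from Plancherel's theorem, because $(|k|^2+|\omega|)^{-2}$ is integrable.

Let $C_j(h,h')$ be the correlation of two linear combinations $h,h'$ of spins in hyperplanes $x_1=\mathrm{const}$ at distance $j$. By reflection positivity through sites and between sites, $j\mapsto C_j(h,h)$ is the moment sequence of a positive measure on $[0,1]$. So $C_j-C_{j+1}$ is a positive semidefinite form. Apply the Cauchy--Schwarz inequality to normalized indicators of two long time segments. With $j=x_1$ this gives
\[
|g(x)-g(x+e_1)|\le g(je_1)-g((j+1)e_1)\le2j^{-1}g(\lfloor j/2\rfloor e_1),
\]
where the last step uses convexity. This proves (\ref{grad}). \epf

\noindent\textbf{4.2} The next lemma is a \textit{mean value inequality}. Its kernel does not depend on the couplings, so it will also apply to the disordered system. Put
\[
\chi_L(\beta)=\sum_vG_{\beta,\Lambda_{2L}\times\Z}(0,v)\le CL^2 .
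\]

\begin{lemma}\label{mv}
For large $L$ and $\beta\in[\beta_c/2,\beta_c]$ there is a function $k\ge0$ on $\Lambda_{2L}$ such that
\begin{equation}\label{kmass}
\sum_{y\in Y}k(y)\le C\kappa_L|Y|L^{-d}+CL^{-1/2}\quad\text{for all }Y\subset\Lambda_{2L},
\end{equation}
and with the following property. Let $D$ be finite and $0\le J\le\beta K$. Put $f=G_{J,D}1$, extended by zero, and $f^*(x)=\max_tf(x,t)$. Then
\begin{equation}\label{mean}
f^*(x)\le\chi_L(\beta)+\sum_yk(y)f^*(x+y).
\end{equation}
\end{lemma}
\pf We use the random set of \cite{DP}. By translation it suffices to bound $f(0)$. Fix $n\in(L,2L]$. Let $R$ be the reflection in the hyperplane $\Pi=\{x_1=n\}$, and let $B\supset D$ be a large $R$-symmetric box carrying the clean couplings. No bond crosses $\Pi$. Given a current on $B$, \textit{fold} it by adding the reflection of its right part to its left part. Let $S_\Pi$ be the set of points strictly to the left of $\Pi$ that are not joined to $\Pi$ by the folded current.

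Suppose $v\notin S_\Pi$ lies to the left of $\Pi$. Choose a path from $v$ to $\Pi$ in the folded multigraph, by a fixed rule, and exchange left and right along it. This preserves total weights and changes the sources by $\{v,Rv\}$. Consequently, for the sourceless current measure,
\begin{equation}\label{fold1}
\PP(v\notin S_\Pi)=G_{\beta,B}(v,Rv).
\end{equation}
We also claim that, for $u$ to the left of $\Pi$ and $v$ to the left of or on $\Pi$,
\begin{equation}\label{fold2}
\E\big[\mathbb{I}_{0,u\in S_\Pi,\,v\notin S_\Pi}\,G_{\beta,S_\Pi}(0,u)\big]\le\big(G_{\beta,B}(0,u)-G_{\beta,B}(0,Ru)\big)\,G_{\beta,B}(v,Rv).
\end{equation}
Indeed, given $S_\Pi$, the current on $S_\Pi$ is an unconstrained sourceless current. So the left side is the normalized weight of the currents with sources $\{0,u\}$ for which $u\in S_\Pi$ and $v\notin S_\Pi$. Condition on the folded cluster of $u$, which contains $0$. Outside this cluster and its mirror image the current is sourceless, on a smaller symmetric graph. By (\ref{fold1}) on that graph, the condition $v\notin S_\Pi$ contributes a factor at most $G_{\beta,B}(v,Rv)$. By the exchange, the currents with sources $\{0,u\}$ and $u\notin S_\Pi$ have weight $G_{\beta,B}(0,Ru)$. This proves (\ref{fold2}).

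Take independent sets $S_\Pi$ for the $2d$ faces of $\Lambda_n$, and let $S=D\cap\bigcap_\Pi S_\Pi$. By (\ref{fold1}) and (\ref{pt}), $\PP(0\in S)\ge\frac12$. On this event (\ref{SL}) gives
\[
f(0)-\chi_L(\beta)\le\sum_\Pi\ \sum_{u\in S,\ v\in D\setminus S_\Pi}G_{\beta,S_\Pi}(0,u)\,\beta K_{uv}f(v).
\]
Take expectations, use (\ref{fold2}), and let the boxes $B$ increase to the whole lattice. We obtain (\ref{mean}) with the kernel
\[
k_n(y)=2\beta\sum_\Pi\sum_{x\in\Lambda_{n-1}}\big(g(x)-g(Rx)\big)\,G_\beta(Ry-y,0)\sum_sK_{(x,0),(y,s)} .
\]
Let $k$ be the average of $k_n$ over $n\in(L,2L]$.

Consider the face $x_1=n$ and put $j=n-x_1$. By (\ref{pt}), $G_\beta(Ry-y,0)\le Cj^{-5/2}$. The terms with $j>n/2$ have total mass at most $Cn^{-5/2}\sum_{\Lambda_n}g\le CL^{-1/2}$. By (\ref{grad}), the others contribute at most $C\kappa_LL^{1-d}(1+n-y_1)^{-3/2}$ to $k_n(y)$. The average of this over $n$ is at most $C\kappa_LL^{-d}$. \epf

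\noindent\textbf{4.3} We come to the finite-size shift.

\begin{proposition}\label{shift}
There is $\theta<\infty$ such that, for all large $L$ and $\beta=\beta_c+\theta L^{-2}$, the clean cylinder $\Lambda_{3L}\times\Z$ is frozen and $m(\beta)\ge e^{-CL^d}$.
\end{proposition}
\pf Take $\Lambda'=\Lambda=\Lambda_{3L}$ and $D=\Lambda\times[1,T_0]$, where $T_0=\lceil C_0L^2\ln L\rceil$. Let $\nu(\beta)$ be the largest eigenvalue of $G_{\beta,D}$.

\smallskip
\textit{Step 1: $\nu(\beta_c)\ge c_1L^2$.} Choose $\beta_1<\beta_c$ with $\chi:=\chi(\beta_1)=c_0L^2$. For small $c_0$ and large $L$, (\ref{kmass}) gives $\sum k\le\frac14$. Letting the finite set in (\ref{mean}) increase to the whole lattice, we get $\chi_L(\beta_1)\ge\frac34\chi$. So the rows of $G_{\beta_1,\Lambda\times\Z}$ indexed by $\Lambda_L\times\Z$ have sums at least $\frac34\chi$.

Now cut the cylinder into blocks of length $T_0$. Averaged over time, the total coupling removed at a site is
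\[
2\beta_1\sum_{t\ge1}W(t)\min(1,t/T_0)\le CT_0^{-1}\ln T_0 .
\]
By (\ref{SL}), the time-averaged row sums drop by at most $C\chi^2T_0^{-1}\ln T_0$. This is at most $\chi/4$ if $C_0$ is large. Testing $G_{\beta_1,D}$ on the constant vector proves the claim.

\smallskip
\textit{Step 2: growth of $\nu$.} Fix $\theta$ and let $\beta_c\le\beta\le\beta_c+\theta L^{-2}$. Write $G=G_{\beta,D}$, $G_0=G_{\beta_c,D}$ and $\Delta=(\beta-\beta_c)K$. Iterating Lemma \ref{res},
\[
G\le\sum_{j<d}G_0(\Delta G_0)^j+G(\Delta G_0)^d .
\]
On $D$ we have $G_0(u,v)\le CF_L(v-u)$, with $F_L$ taken at $\beta_c$. We estimate the $\ell^2$ norms of columns by (\ref{F}) and Plancherel's theorem. The term $j=0$ is bounded by a constant independent of $\theta$. The terms $1\le j<d$ tend to zero as $L\to\infty$, by dominated convergence. The columns of $(\Delta G_0)^d$ have norm at most $C_\theta L^{-(d+2)/2}$. Hence, for $L\ge L(\theta)$,
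\begin{equation}\label{bubble}
\mathcal B:=\max_v\sum_oG(v,o)^2\le B_0+C_\theta\,\nu^2L^{-d-2},
\end{equation}
where $B_0$ does not depend on $\theta$.

Let $h>0$ be the normalized top eigenvector of $G$. Then
\[
\nu'=\tfrac12\sum_{a,b,u,v}h(a)h(b)K_{uv}\la\sigma_a\sigma_b;\sigma_u\sigma_v\ra .
\]
Multiply (\ref{AG}) by $h(a)h(b)$ and sum over $a,b,o$. This gives $\nu^2\le2\mathcal B(\beta\nu'+\nu)$.

Put $\theta=8\beta_c(1+B_0/c_1)$, and suppose that $\nu\le L^d$ on the whole interval. Then $\mathcal B\le\nu/4$ for large $L$, by (\ref{bubble}) and Step 1. Therefore
\[
\nu'\big(B_0\nu^{-2}+C_\theta L^{-d-2}\big)\ge1/(8\beta_c).
\]
Integration gives $C_\theta\,\nu L^{-d-2}\ge L^{-2}$ at the right endpoint. So in any case $\nu\ge cL^d$ at $\beta=\beta_c+\theta L^{-2}$, and we now fix this $\beta$.

By (\ref{bubble}), $\|h\|_\infty\le\sqrt{\mathcal B}/\nu\le CL^{-(d+2)/2}$. Hence $\sum_{u,v}G(u,v)\ge\nu/\|h\|_\infty^2\ge cL^{2d+2}$, that is,
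\begin{equation}\label{start}
T_0Q_{T_0}\ge cL^d/\ln L .
\end{equation}

\smallskip
\textit{Step 3: the trace condition.} On a block of any length $T$, the two forms of Lemma \ref{res} give
\[
G\le\sum_{j<2d}G_0(\Delta G_0)^j+(G_0\Delta)^dG(\Delta G_0)^d .
\]
Let $r(x)=\la x\ra^{2-d}\,\mathbb{I}_{x\in\Lambda_{6L}}$. By (\ref{pt}), on positive time-independent functions $G_0$ is dominated by convolution with $Cr$, and $\Delta G_0$ by convolution with $CL^{-2}r$. On $\Lambda_{6L}$ one has $r*r\le CL^2r$. Moreover $\|r\|_{d/(d-1)}\le CL$, so Young's inequality gives $(L^{-2}r)^{*d}\le CL^{-d}$. Thus
\[
\Gamma_T(x,y)\le C\big(T^{-1}r(x-y)+L^{-d}Q_T\big),
\]
and consequently
\begin{equation}\label{tr}
\|\Gamma_T\|_{HS}\le C\big(L^{(d+1)/2}/T+Q_T\big),\qquad\tr\Gamma_T\le C\big(L^d/T+Q_T\big).
\end{equation}

By (\ref{start}), $\|\Gamma_T\|_{HS}\le CQ_T$ for all $T=2^kT_0$. By Lemma \ref{dbl}(a), each doubling multiplies $TQ_T$ by a fixed factor larger than one, as long as $Q_T\ge1$. After $O(\ln\ln L)$ doublings we therefore have $TQ_T\ge L^d$. During these doublings $Q_T\ge L^{1/2}$, because $Q_{T_0}\ge cL^{d-2}/\ln^2L$ and $Q_{2T}\ge Q_T/2$. From then on (\ref{tr}) gives $\tr\Gamma_T\le CQ_T$, and Proposition \ref{freeze} applies. \epf

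\section{Lifshitz Tail of the Magnetization}

\textbf{5.1} We first show that the disordered system has no critical fluctuations at its own transition point.

\begin{proposition}\label{susc}
Let $d\ge3$, and let $G^\lambda$ be the free two-point function of the disordered system at $\beta_c$. Then $\E\sum_vG^\lambda(0,v)<\infty$.
\end{proposition}
\pf Choose $\lambda_*<1$ with $\PP(\lambda_0\le\lambda_*)>0$, and let $R$ be a large integer. Call $z\in\Z^d$ a \textit{centre} if $\lambda\le\lambda_*$ on $z+\Lambda_R$. This has probability $p_R>0$. Let $U$ be the union of the cubes $z+\Lambda_R$ over all centres. On $D=\Lambda_N\times[-N,N]$ consider the couplings
\[
J_{uv}=\beta K_{uv}\big(1-s\,\mathbb{I}\{x_u\in U\text{ or }x_v\in U\}\big),\qquad\beta_c/2\le\beta\le\beta_c .
\]
For $0\le s\le1-\lambda_*$ they dominate the disordered couplings. Put
\[
f=G_{J,D}1,\qquad X(\beta,s)=\E\sum_uf(u),\qquad I(v)=\sum_{u,a,b}K_{uv}\la\sigma_a\sigma_b;\sigma_u\sigma_v\ra .
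\]
By (\ref{Leb}), $I(v)\le2f(v)(Kf)(v)$. Thus
\begin{equation}\label{der}
\partial_\beta X\le\bar K\,\E\|f\|^2,\qquad-\partial_sX\ge\frac\beta2\,\E\sum_{x_v\in U}I(v).
\end{equation}

For $z\in\Lambda_N$, let $f^z$ and $I^z$ be the same quantities after $\lambda$ has been set to zero on $z+\Lambda_R$. They have the law of $f$ and $I$ conditioned on $z$ being a centre. The change lowers only couplings above $z+\Lambda_{3R+1}$, each by at most $s\beta K_{uv}$. So $f^z\le f$. By (\ref{SL}) and (\ref{pt}), the $\ell^2$ norm of $f-f^z$ on the line above $z$ is at most $C_Rs$ times the $\ell^2$ norm of $f$ above $z+\Lambda_{3R+1}$. Hence there is $s_0=s_0(R)\in(0,1-\lambda_*]$ such that, for $s\le s_0$,
\begin{equation}\label{low}
\sum_{z,t}f^z(z,t)^2\ge\tfrac14\|f\|^2 .
\end{equation}

Let $b(x)=\sum_tG_{\beta_c}(x,t)^2$, which is summable by (\ref{pt}). Apply (\ref{AG}) to the modified system with $o=(z,t)$, and sum over the two other points and over $t$:
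\begin{equation}\label{AGz}
\sum_tf^z(z,t)^2\le\beta\sum_vb(x_v-z)I^z(v)+2\sum_vb(x_v-z)f(v).
\end{equation}
If $x_v\in z+\Lambda_R$, then $\E I^z(v)\le p_R^{-1}\E[\mathbb{I}_{x_v\in U}I(v)]$. Otherwise we use $I^z(v)\le2f(v)(Kf)(v)$. Summed over $z$, the terms of the second kind contribute at most $2\beta_c\bar K\|f\|^2\sum_{x\notin\Lambda_R}b(x)$. Fix $R$ so that this is at most $\frac18\|f\|^2$.

Combining (\ref{der}), (\ref{low}) and (\ref{AGz}), we find a constant $C_1\ge2/\beta_c$, independent of $N$, such that
\[
\partial_\beta X\le C_1(-\partial_sX+X).
\]
Along the path $\beta=\beta_c-(s_0-s)/C_1$, $0\le s\le s_0$, this says $dX/ds\le X$. Therefore
\[
X(\beta_c,s_0)\le e\,|D|\,\chi(\beta_c-s_0/C_1).
\]
Divide by $|D|$ and let $N\to\infty$. Translation invariance and monotone convergence finish the proof. \epf

\noindent\textbf{5.2} The next lemma turns this into a large deviation estimate of \textit{volume} order. As in the theory of Lifshitz tails \cite{S85}, the estimate comes from the density of bad sites in a cube.

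\begin{lemma}\label{LD}
There are $c,C>0$ such that, for all large $L$ and all $N$, the following holds with probability at least $1-C|\Lambda_N|e^{-cL^d}$. For every $\beta\le\beta_c+cL^{-2}$, the two-point function of the disordered cylinder $\Lambda_N\times\Z$ has all row sums at most $CL^2$.
\end{lemma}
\pf For the disordered couplings $J$ and the cylinder $S=(x+\Lambda_n)\times\Z$, put
\[
e_n(x)=\sum_{u\in S,\,v\notin S}G_{J,S}((x,0),u)J_{uv}.
\]
Only points $u$ with $|x_u-x|_\infty=n$ contribute. So at $\beta_c$ Proposition \ref{susc} gives $\sum_n\E e_n(x)<\infty$.

Let $\eta>0$. Fix $\ell$ with $\PP(e_\ell(x)>\eta)\le\eta$ at $\beta_c$, and call $x$ \textit{bad} if $e_\ell(x)>\eta$. This event depends only on $\lambda$ in $x+\Lambda_{\ell+1}$. Apply Hoeffding's inequality on the sublattices of spacing $2\ell+3$. With probability at least $1-C|\Lambda_N|e^{-cL^d}$, every cube $x+\Lambda_{2L}$ with $x\in\Lambda_N$ contains at most $2\eta|\Lambda_{2L}|$ bad sites. Assume that this is the case.

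Let $D=\Lambda_N\times[-T,T]$, $f=G_{J,D}1$ at $\beta_c$, and $M=\max f$. If $y$ is not bad, (\ref{SL}) and (\ref{pt}) give $f^*(y)\le C\ell^2+\eta M$. Insert this into (\ref{mean}), and use (\ref{kmass}) for the bad sites:
\[
M\le CL^2+C\ell^2+C(\eta+L^{-1/2})M .
\]
The last constant does not depend on $\eta$ or $\ell$. So for small $\eta$ and large $L$ we get $M\le CL^2$.

By (\ref{SL}), the corresponding maximum $M_\varepsilon$ at $\beta_c+\varepsilon$ satisfies $M_\varepsilon\le M+\varepsilon\bar KMM_\varepsilon$. Hence $M_\varepsilon\le2M$ for $\varepsilon\le cL^{-2}$. Now let $T\to\infty$. \epf

\noindent\textbf{5.3} We can now prove the main result.

\begin{theorem}\label{T2}
Let $d\ge3$, $\alpha>0$ and $0<p<1$. There are $c,C,\varepsilon_0>0$ such that
\begin{equation}
\exp\big(-C\varepsilon^{-d/2}\big)\le m(\beta_c+\varepsilon)\le\exp\big(-c\,\varepsilon^{-d/2}\big),\qquad0<\varepsilon<\varepsilon_0 .
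\end{equation}
\end{theorem}
\pf The lower bound is Proposition \ref{shift} with $L=\lceil(\theta/\varepsilon)^{1/2}\rceil$.

For the upper bound take $L=\lfloor(c/\varepsilon)^{1/2}\rfloor$, with $c$ from Lemma \ref{LD}, and $N=L^{d+2}$. We work at $\beta_c+\varepsilon$, on the event of that lemma. Let $n_1=\lceil C_2L^2\rceil$, and let $x+\Lambda_{n_1+1}\subset\Lambda_N$. Then $\sum_{n=1}^{n_1}e_n(x)\le CL^2$. If $C_2$ is large, it follows that $e_n(x)\le\frac12$ for some $n\le n_1$. The plus state is invariant under time translations, so (\ref{SLm}) gives
\[
\la\sigma_{(x,0)}\ra^+\le\tfrac12\max_{y\in x+\Lambda_{n_1+1}}\la\sigma_{(y,0)}\ra^+ .
\]
Starting from $x=0$, we can iterate this $\lfloor N/(n_1+1)\rfloor\ge cL^d$ times. Adding the probability of the exceptional event,
\[
m(\beta_c+\varepsilon)\le2^{-cL^d}+C|\Lambda_N|e^{-cL^d},
\]
which proves the upper bound. \epf

The same estimates determine where a finite sample orders. The answer is the law (3b) of \cite{V03}, with $\phi=2$.

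\begin{corollary}\label{C1}
Let $d\ge3$, and let $\beta_N$ be the infimum of the couplings at which the disordered cylinder $\Lambda_N\times\Z$ is frozen. Almost surely, for all large $N$,
\[
c\,(\ln N)^{-2/d}\le\beta_N-\beta_c\le C\,(\ln N)^{-2/d}.
\]
\end{corollary}
\pf For the lower bound use Lemma \ref{LD} with $L^d$ a large multiple of $\ln N$, so that the exceptional probability is at most $N^{-2}$. For the upper bound take the largest $L$ with $p^{|\Lambda_{3L}|}\ge N^{-1/2}$. The cube $\Lambda_N$ contains at least $N$ disjoint translates of $\Lambda_{3L}$. One of them is free of impurities, except with probability $e^{-\sqrt N}$, and Proposition \ref{shift} applies to it. The Borel--Cantelli lemma concludes both cases. \epf

\section{Comments and discussion}

\textbf{6.1 The shift exponent}

\smallskip\noindent
By (\ref{pt}) and (\ref{SL}), the clean cylinder $\Lambda_L\times\Z$ has summable correlations for $\beta\le\beta_c+cL^{-2}$. Together with Proposition \ref{shift}, this shows that its freezing point exceeds $\beta_c$ by an amount of exact order $L^{-2}$. So the exponent in (\ref{conj}) is indeed $\phi=2$ for $d\ge3$.

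\medskip\noindent
\textbf{6.2 Nature of the order}

\smallskip\noindent
Theorem \ref{T1} does not require the magnetic sites to percolate. The order is carried by finite regions that freeze separately, and the plus state selects their common sign, as an infinitesimal field would. The paramagnetic Griffiths region above $\beta_c$ is therefore empty at zero temperature, in agreement with \cite{MMS,V03}.

\medskip\noindent
\textbf{6.3 Scope of the results}

\smallskip\noindent
We have worked with discrete imaginary time, that is, with a fixed ultraviolet cutoff, and with impurities that weaken all the couplings at a site. The continuous-time limit is not treated. For $d=1,2$ we prove that order starts at $\beta_c$, but we do not determine the tail. There the infrared bound no longer gives a finite bubble in (\ref{pt}). For $d\ge3$, the existence of $\lim_{\varepsilon\downarrow0}\varepsilon^{d/2}\ln m(\beta_c+\varepsilon)$ remains open.

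\end{document}
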